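\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fK}{\mathfrak{K}}
\newcommand{\Lab}{\mathfrak{L}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CP}{\mathcal{P}}
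\newcommand{\CT}{\mathcal{T}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\PPi}{\boldsymbol{\Pi}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vth}{\vartheta}
\newcommand{\vs}{\varsigma}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\title{The BPHZ Theorem for Regularity Structures\\ without Stationarity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a spectral gap inequality for the driving noise implies convergence of renormalised models on regularity structures of decorated trees, with no translation invariance of the noise or of the kernels. The counterterms are deterministic and are fixed by a multiscale centring condition. The inequality is only required in a Besov--Morrey norm, which allows for noises concentrated on fractals and leads to a sharp lower bound on the degrees of products. We also prove that the usual BPHZ prescription converges for smoothly modulated stationary noises, and that it can diverge for a Gaussian noise whose law is equivalent to that of white noise.
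\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The solution theory for subcritical singular SPDEs developed in \cite{Hai14,BHZ} needs one probabilistic input: the renormalised models built from a mollified noise must converge as the mollification is removed. Chandra and Hairer \cite{CH} proved this under bounds on cumulants. Linares, Otto, Tempelmayr and Tsatsoulis \cite{LOTT} introduced an inductive method based on the spectral gap inequality, and Hairer and Steele \cite[Theorem~2.33]{HS} turned it into a theorem for general structures of decorated trees. Their result applies to convolution kernels and to centred stationary noises with a spectral gap in an $L^2$-Sobolev space, provided that all trees with at least two edges have degree above $-|\fs|/2$. Bailleul and Hoshino \cite{BH} extended it to a larger class of renormalisation procedures. Broux, Singh and Steele \cite{BSS} then treated the kernels of operators with variable coefficients.

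All of these theorems assume that the noise is stationary. In the spectral gap method there is a structural reason for this. The inequality says nothing about expectations, and these are estimated by a cancellation that comes from translation invariance. The introduction of \cite{BSS} identifies this step as the obstacle in the absence of invariance. That paper avoids it by freezing coefficients, which leaves the assumption on the noise in place. For non-invariant problems, \cite{BH} gives a statement that is conditional on bounds for the expectations at all scales.

In this article we remove the assumption. Compared with the works above, we obtain the following.
\begin{enumerate}
\item The noise need not be stationary or centred, and the kernels may have variable coefficients. We give an explicit choice of deterministic counterterms for which the models converge (Theorem~\ref{thm:main}).
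\item The Sobolev norm in the spectral gap inequality is replaced by a Besov--Morrey norm with an exponent $\theta$, and the threshold $-|\fs|/2$ is replaced by $-\theta$. The Sobolev case is included with $\theta=|\fs|/2$, while noises carried by thin sets have $\theta>|\fs|/2$. Only products are subject to this condition. It is sharp for every $\theta\in(0,|\fs|]$, endpoint included (Theorem~\ref{thm:sharp}(ii)).
\item The usual BPHZ prescription converges when the noise is a smooth modulation of a stationary one, also for variable kernels (Theorem~\ref{thm:BPHZ}). This contains the theorem of \cite{HS}. For general noises that prescription fails (Theorem~\ref{thm:sharp}(i)), so that a different one is needed in the first point.
\item The limiting model obeys its analytic bounds with the exact degrees, up to powers of a logarithm.
\end{enumerate}
For Gaussian rough paths, Gassiat and Klose \cite{GK} have used the Poincar\'e inequality together with a non-Hilbertian condition on the Cameron--Martin space, and the second point is in the same spirit. We do not address the question, answered in \cite{BSS} for stationary noise, of whether counterterms can be taken to be functions of finite jets of the coefficients.

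\subsection{Structure of proof}

As in \cite{LOTT,HS}, we argue by induction over trees, and for a product $\tau$ of negative degree we bound the expectation and the Fr\'echet derivative of $\Pi_x\tau$ separately. There are three main steps.

\begin{enumerate}
\item The increments in $x$ of $F_x=\E\Pi_x\tau$ only involve earlier trees. Reconstruction with a negative exponent therefore produces a function $\CP F$ such that $F_x-\CP F$ has the required scaling. We choose $\CP$ to be linear and to fix families that do not depend on $x$. The counterterm of $\tau$ enters $F_x$ additively and independently of $x$, so exactly one choice of it gives $\CP F=0$. The link between models and such reconstructions is known in the deterministic theory \cite{BHpara}. Here we apply it to the expectation alone.
\item For the derivative we use a second recentring of higher order, as in \cite{LOTT,BN,BH}; see \cite{BM} for a comparison of these constructions. We estimate it in a Morrey norm in the base point. Following \cite{LOTT}, we work with moments throughout and treat the derivative by duality, so that no regularity is lost during the induction.
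\item The renormalised model is a polynomial in the noise, and a polynomial of bounded degree that is bounded on an interval is Lipschitz there. Convergence thus follows from the uniform bounds, with no separate estimates on differences of models.
\end{enumerate}

\subsection{Article Structure}

Section~\ref{sec:setting} contains the definitions and the main results. The two analytic lemmas on which the proof rests are in Section~\ref{sec:germs}, and the algebraic description of the derivative is in Section~\ref{sec:derivative}. We prove uniform bounds in Section~\ref{sec:bounds} and convergence in Section~\ref{sec:convergence}. Section~\ref{sec:BPHZ} treats the usual BPHZ model and Section~\ref{sec:sharp} the counterexamples. The appendix turns moment bounds into pathwise bounds.

\subsection{Notation and Conventions}

We fix a scaling $\fs$ of $\R^d$, normalised so that $\fs_i\ge1$. We write $|\fs|=\sum_i\fs_i$, $|x|=\sum_i|x_i|^{1/\fs_i}$ for points, $|k|=\sum_i\fs_ik_i$ for multi-indices, and $\DD=\{|k|:k\in\N^d\}$. Balls $B(x,\lambda)$ refer to the metric $|x-y|$. Set
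\[
\psi_x^\lambda(y)=\lambda^{-|\fs|}\psi(\lambda^{-\fs}(y-x)),\qquad P_x^af=\sum_{|k|<a}\frac{\partial^kf(x)}{k!}(\cdot-x)^k .
\]
We omit $x$ from $\psi^\lambda_x$ if $x=0$, and a superscript $(n)$ stands for $\lambda=2^{-n}$. The set $\CB^r$ consists of the smooth functions supported in $B(0,1)$ whose ordinary $C^r$ norm is at most $1$. Unless a range is specified, estimates involving a scale $\delta$ or $\lambda$ are uniform over $(0,R]$ for each fixed $R$.

For $\theta\ge0$ we use the Morrey norm
\[
\|f\|_\theta=\sup_{x\in\R^d}\sup_{\lambda\le1}\lambda^\theta\fint_{B(x,\lambda)}|f| .
\]
It is translation invariant, so that $\|g*f\|_\theta\le\|g\|_{L^1}\|f\|_\theta$, and $\|\cdot\|_0$ is the $L^\infty$ norm. Let $(\Delta_n)_{n\ge0}$ be Littlewood--Paley blocks adapted to $\fs$. The Besov--Morrey space $\CN^{\alpha,\theta}$ (cf.\ \cite{KY}) is defined by the norm
\[
\|h\|_{\alpha,\theta}=\sup_{n\ge0}2^{n(\alpha+\theta)}\|\Delta_nh\|_\theta .
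\]
In particular $\CN^{\alpha,0}=B^\alpha_{\infty,\infty}$. With $w(z)=(1+|z|)^{-|\fs|-1}$, one has
\begin{align}
|\partial^l\Delta_nh(x+z)|&\lesssim2^{n|l|}\,(w^{(n)}*|\Delta_nh|)(x), &&|z|\le2^{-n},\label{e:LP1}\\
|(\Delta_nh)(\psi_x^\delta)|&\lesssim(2^n\delta)^{-r}(w^\delta*|\Delta_nh|)(x), &&2^{-n}\le\delta,\ \psi\in\CB^r.\label{e:LP2}
\end{align}
Indeed, $\Delta_nh=\eta^{(n)}*\Delta_nh$ for a Schwartz function $\eta$. For $n\ge1$ we can take $\hat\eta$ to vanish near the origin, so that $\eta$ is a sum of $r$-th derivatives of Schwartz functions, and \eqref{e:LP2} follows by integration by parts. Covering $\R^d$ by balls of radius $2^{-n}$ in \eqref{e:LP1} gives $\CN^{\alpha,\theta}\subset\CN^{\alpha,0}$.

\section{Setting and Main Results}\label{sec:setting}

\subsection{Decorated Trees}

We fix a finite set of types $\Lab=\Lab_+\sqcup\Lab_-$ with degrees $|\ft|\in\R$, positive for the kernel types $\ft\in\Lab_+$. Each noise type $\ft\in\Lab_-$ also carries an exponent $\theta_\ft>0$.

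Trees are defined recursively as the elements of the free commutative monoid generated by $X_1,\dots,X_d$ and by the \emph{planted trees} $\CI^\ft_k\sigma$, $k\in\N^d$. Here either $\ft\in\Lab_-$ and $\sigma=\one$, in which case we call the planted tree a \emph{noise}, or $\ft\in\Lab_+$ and $\sigma$ is a tree other than a monomial $X^l$. As in \cite{HS}, we set $\CI^\ft_kX^l=0$ for $\ft\in\Lab_+$. We drop the indices of $\CI$ when they play no role.

The degree is additive under products, with $|X_i|=\fs_i$ and $|\CI^\ft_k\sigma|=|\sigma|+|\ft|-|k|$. We write $n_\tau$ for the number of noises in $\tau$, and $(v)_\sigma$ for the coefficient of $\sigma$ in a linear combination $v$. A \emph{proper product} is a product of at least two planted trees. Every tree other than $\one$ is thus planted, a proper product, or of the form $X_i\sigma$. We write $\sigma\prec\tau$ if the pair (number of edges, total number of factors $X_i$) is lexicographically smaller for $\sigma$ than for $\tau$.

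A \emph{branch} of $\tau$ is a planted tree occurring as a factor at any of its nodes. We fix a finite set $\sT\ni\one$ of trees which is \emph{closed}, meaning that together with $\tau$ it contains
\begin{itemize}
\item every factor of $\tau$, and also $\sigma$ if $\tau=\CI\sigma$;
\item every tree obtained by deleting a factor $X_i$ at some node;
\item every non-zero tree obtained by replacing a branch $\pi$ by $X^l$, where $|l|<|\pi|+\max_\ft\theta_\ft$.
\end{itemize}
These operations decrease $\prec$ and have finitely many outcomes, so every finite set of trees has a finite closure. They also preserve conformity to a normal rule. Hence every truncation of a reduced regularity structure of \cite{BHZ} is covered. We write $\CT$ for the span of $\sT$, and $\sT_-$ for the set of proper products of negative degree in $\sT$. Finally, $b=-\min_{\tau\in\sT}|\tau|$ and $r_0$ is the smallest integer larger than $b$.

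\subsection{Models and Renormalisation}

For $\ft\in\Lab_+$ we are given an operator
\[
K_\ft=\sum_{n\ge0}K_{\ft,n},\qquad K_{\ft,n}f(x)=\int k_{\ft,n}(x,z)f(x-z)\,dz,
\]
where $k_{\ft,n}$ is smooth, vanishes for $|z|>2^{-n}$, and satisfies
\begin{equation}\label{e:kernel}
|\partial_x^j\partial_z^lk_{\ft,n}(x,z)|\le C_{j,l}\,2^{n(|\fs|-|\ft|+|l|)} .
\end{equation}
We assume that $K_\ft$ annihilates polynomials up to the largest total degree of the factors $X_i$ in a tree of $\sT$. This is the standard normalisation \cite[Assumption~5.4]{Hai14} behind the convention $\CI X^l=0$.

A choice of \emph{counterterms} is a family of smooth deterministic functions $y\mapsto c_y(\tau)$, $\tau\in\sT_-$. We set $c_y(\one)=1$ and $c_y(\tau)=0$ for all remaining trees, so that $c_y$ is a linear functional on formal series of trees. Let $J_yf=\sum_k\partial^kf(y)X^k/k!$ denote the formal jet of $f$ at $y$.

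Given smooth functions $\zeta=(\zeta_\ft)_{\ft\in\Lab_-}$, we define functions $\Pi_x\tau$ and formal series $S_{xy}\tau$ by recursion over $\tau\in\sT$. The map $S_{xy}$ is multiplicative, and
\begin{gather}
S_{xy}X_i=X_i+y_i-x_i,\qquad S_{xy}\CI\sigma=\CI S_{xy}\sigma+J_y\Pi_x\CI\sigma,\label{e:S}\\
\Pi_x\pi=(1-P_x^{|\pi|})\,\partial^kK_\ft\Pi_x\sigma\qquad\text{for }\pi=\CI^\ft_k\sigma,\label{e:planted}\\
\Pi_x\tau(y)=c_y(S_{xy}\tau).\label{e:Pi}
\end{gather}
For a noise, $K_\ft\Pi_x\one$ in \eqref{e:planted} means $\zeta_\ft$. For planted trees \eqref{e:Pi} is a consequence of \eqref{e:S}, and for the other trees it is the definition. It implies that $\Pi_x(X_i\tau)=(\cdot-x)_i\,\Pi_x\tau$. Since all trees in $S_{xy}\tau-\tau$ precede $\tau$, we also have
\begin{equation}\label{e:triangular}
\Pi_x\tau(y)=c_y(\tau)+\big(\text{terms involving only the }c(\sigma)\text{ with }\sigma\prec\tau\big),\qquad\tau\in\sT_- .
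\end{equation}

The series $S_{xy}\tau$ is the extraction of subtrees at the root, with the branches that are cut off evaluated at $y$. Thus \eqref{e:Pi} is the renormalisation by the preparation map $(c_y\otimes\mathrm{id})\Delta_r$ of \cite{Bru,BB}, which is also the kind used in \cite{BSS}. Its effect on an SPDE is described in \cite{BB}. For constant $c$ it is the action on the canonical lift of an element of the renormalisation group of \cite{BHZ}; see \cite[Section~4]{Bru}.

We write $\PPi^x$ for the map obtained from the same recursion without the Taylor polynomial in \eqref{e:planted}, and $\PPi=\PPi^0$. It also satisfies \eqref{e:triangular}.

\begin{lemma}\label{lem:algebra}
\begin{enumerate}
\item[(i)] There is a unique multiplicative linear map $\Gamma_{yx}:\CT\to\CT$ such that $\Gamma_{yx}X_i=X_i+y_i-x_i$, each $\Gamma_{yx}\CI\sigma-\CI\Gamma_{yx}\sigma$ is a polynomial of degree less than $|\CI\sigma|$, and $\Pi_y\Gamma_{yx}=\Pi_x$. One has $\Gamma_{zy}\Gamma_{yx}=\Gamma_{zx}$.
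\item[(ii)] If $|\tau|>0$, then $\Pi_x\tau(x)=0$.
\item[(iii)] One has $\PPi=\Pi_0G$ for a multiplicative map $G$ which fixes polynomials and is such that each $G\CI\sigma-\CI G\sigma$ is a polynomial. Moreover $\PPi^x=\PPi\,\mathsf s_x$, where $\mathsf s_x$ substitutes $X-x$ for $X$ at every node.
\end{enumerate}
\end{lemma}

\begin{proof}
We construct $\Gamma_{yx}$ inductively, together with the identity $S_{yz}\Gamma_{yx}=S_{xz}$. This identity gives $\Pi_y\Gamma_{yx}=\Pi_x$ on applying $c_z$. It holds on polynomials and is stable under products. Let $\pi=\CI\sigma$. By the induction hypothesis, \eqref{e:planted} and the annihilation of polynomials, $\Pi_x\pi-\Pi_y\CI\Gamma_{yx}\sigma$ is a polynomial function of degree less than $|\pi|$. It equals $\Pi_yQ$ for a unique abstract polynomial $Q$, and we must set $\Gamma_{yx}\pi=\CI\Gamma_{yx}\sigma+Q$. Since $S_{yz}Q=J_z\Pi_yQ$, we get
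\[
S_{yz}\Gamma_{yx}\pi=\CI S_{yz}\Gamma_{yx}\sigma+J_z\Pi_y\Gamma_{yx}\pi=S_{xz}\pi .
\]
The composition rule follows from uniqueness. The same induction proves (iii), with $Q=0$ in the case of $\mathsf s_x$.

For (ii), the jet $J_x\Pi_x\pi$ of a planted tree contains only monomials of degree at least $|\pi|$. By induction, $S_{xx}\tau$ contains only trees of degree at least $|\tau|$, and $c_x$ vanishes on trees of positive degree.
\end{proof}

All trees in $\Gamma_{yx}\tau-\tau$ precede $\tau$ and have lower degree. We write $Z=(\Pi,\Gamma)$ and $|\tau|_\kappa=|\tau|-\kappa n_\tau$. For compact $\fK\subset\R^d$, the model seminorm for these degrees is
\[
\|Z\|_{\kappa;\fK}=\sup\frac{|\Pi_x\tau(\psi_x^\lambda)|}{\lambda^{|\tau|_\kappa}}+\sup\frac{|(\Gamma_{yx}\tau)_\sigma|}{|x-y|^{|\tau|_\kappa-|\sigma|_\kappa}} .
\]
The suprema run over $\sigma\ne\tau$ in $\sT$, $\psi\in\CB^{r_0}$, $\lambda\le1$ and $x,y\in\fK$, with $0<|x-y|\le1$ in the second one. We regard it as a seminorm on the linear space of all pairs $(\Pi,\Gamma)$.

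\subsection{The Centred Model}

As in \cite[Definition~A.1]{HS}, fix an even smooth function $\rho$ supported in $B(0,1/2)$ with $\int\rho(x)x^k\,dx=\delta_{k,0}$ whenever $k_1+\dots+k_d\le r_0$. Let $\varphi=\rho^{(0)}*\rho^{(1)}*\cdots$. This function is smooth, is supported in $B(0,1)$, has integral $1$, and satisfies
\begin{equation}\label{e:semigroup}
\varphi^{(n)}=\rho^{(n)}*\varphi^{(n+1)} .
\end{equation}
A \emph{germ} is a smooth function $(x,y)\mapsto F_x(y)$. For a germ $F$ we set
\begin{equation}\label{e:P}
m_n(y)=F_y(\varphi_y^{(n)}),\qquad\CP_NF=m_N+\sum_{n\ge N}\big(m_{n+1}-\rho^{(n)}*m_{n+1}\big),\qquad\CP=\CP_0 .
\end{equation}
The $m_n$ are locally bounded in every $C^k$, so the $n$-th summand is locally $O(2^{-n})$ in every $C^k$. Hence $\CP_NF$ is smooth, and $\CP_NF(y)\to F_y(y)$ as $N\to\infty$. If $F_x=f$ does not depend on $x$, the sum telescopes by \eqref{e:semigroup} and $\CP_NF=f$.

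Now let $\zeta$ be random, and suppose that its local $C^k$ norms have moments of all orders. For $\tau\in\sT_-$ put
\begin{equation}\label{e:u}
u_\tau=\CP\big(x\mapsto\E\Pi_x\tau\big).
\end{equation}
By \eqref{e:triangular}, $u_\tau-c(\tau)$ depends only on earlier counterterms. Every family of smooth functions $(u_\tau)_{\tau\in\sT_-}$ therefore arises from exactly one choice of counterterms. The same holds with $\E\PPi\tau$ in place of $u_\tau$.

\begin{definition}
The \emph{centred model} of $\zeta$ is the one with $u_\tau=0$ for all $\tau\in\sT_-$. The \emph{BPHZ model} of $\zeta$ is the one with $\E\PPi\tau(y)=0$ for all $\tau\in\sT_-$ and $y\in\R^d$.
\end{definition}

\begin{remark}
The counterterms $c_y$ of the centred model depend only on the kernels and the law of the noise within a bounded distance of $y$. By uniqueness, they are invariant under every translation that preserves the kernels and the law. In the fully invariant case they are constants, the $m_n$ are constants, and $u_\tau=0$ becomes $\E\Pi_0\tau(\varphi)=0$. This is the condition used in \cite{HS} to define the $\overline{\mathrm{BPHZ}}$ model.
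\end{remark}

\subsection{Assumptions and Main Results}

A \emph{cylindrical polynomial} is a polynomial in finitely many pairings of the noise with Schwartz functions. Let $\CN=\prod_{\ft\in\Lab_-}\CN^{|\ft|,\theta_\ft}$.

\begin{assumption}\label{ass:noise}
The noise $\xi=(\xi_\ft)_{\ft\in\Lab_-}$ is a random tempered distribution whose pairings with Schwartz functions have moments of all orders, and $\E\xi_\ft\in\CN^{|\ft|,0}$. There is a bounded set $\CD\subset\CN$ such that every cylindrical polynomial $F$ satisfies
\begin{equation}\label{e:SG}
\Var F(\xi)\le\E|\nabla F|^2,\qquad\text{where }|\nabla F|=\sup_{h\in\CD}|dF(\xi)h| .
\end{equation}
\end{assumption}

\begin{assumption}\label{ass:degree}
\begin{enumerate}
\item[(a)] The only trees in $\sT$ with degree in $\DD$ are monomials.
\item[(b)] If $\tau\in\sT$ is a proper product containing a noise of type $\ft$, then $|\tau|>-\theta_\ft$.
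\end{enumerate}
\end{assumption}

Part (a) is the usual non-resonance condition. It can always be arranged by lowering the degrees of the noises slightly, which preserves both (b) and Assumption~\ref{ass:noise}.

\begin{example}\label{ex:noises}
A Gaussian noise satisfies \eqref{e:SG} with $\CD$ the unit ball of its Cameron--Martin space. The following sets of directions are covered.
\begin{enumerate}
\item H\"older's inequality gives $B^s_{q,\infty}\subset\CN^{s-|\fs|/q,\,|\fs|/q}$. In particular $H^s\subset\CN^{s-|\fs|/2,\,|\fs|/2}$, which is the case considered in \cite{HS}.
\item Let $\xi$ be white noise with an intensity measure $\mu$ such that $\mu(B(x,\lambda))\lesssim\lambda^D$ for $\lambda\le1$, where $0\le D\le|\fs|$. Its Cameron--Martin directions are the measures $f\mu$ with $f\in L^2(\mu)$, and $\int_{B(x,\lambda)}|f|\,d\mu\lesssim\lambda^{D/2}\|f\|_{L^2(\mu)}$. Assumption~\ref{ass:noise} therefore holds with $\theta=|\fs|-D/2$ and noise degree $-\theta$. Condition (b) then only asks that proper products have higher degree than the noise.

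For instance, take the generalised KPZ equation in one space dimension, with noise that is white in time and carried by a Cantor set of dimension $s\in(0,1)$ in space. Then $D=2+s$ and $\theta=2-s/2$, and the lowest degree of a proper product is $s-2$. Hence (b) holds for every $s>0$, whereas the threshold $-|\fs|/2$ would require $s>1/2$.
\end{enumerate}
\end{example}

A \emph{mollifier} is a function $\varrho\in C_c^\infty$ with integral $1$. Our main result is the following.

\begin{theorem}\label{thm:main}
Suppose that Assumptions~\ref{ass:noise} and~\ref{ass:degree} hold. For a mollifier $\varrho$ and $\eps\in(0,1]$, let $Z^\eps$ be the centred model of $\varrho^\eps*\xi$. There is a random admissible model $Z$, independent of $\varrho$, such that for all sufficiently small $\kappa>0$, all compact $\fK$ and all $p<\infty$,
\begin{equation}\label{e:convergence}
\big\|\,\|Z^\eps-Z\|_{2\kappa;\fK}\big\|_{L^p}\lesssim\eps^\kappa .
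\end{equation}
Moreover, for $Z$ and for each $Z^\eps$ there is a random variable $M\ge1$ with $\E e^M\lesssim1$ such that
\begin{equation}\label{e:pathwise}
|\Pi_x\tau(\psi_x^\lambda)|\lesssim\lambda^{|\tau|}\big(M\log\tfrac2\lambda\big)^{n_\tau},\qquad
|(\Gamma_{yx}\tau)_\sigma|\lesssim\lambda^{|\tau|-|\sigma|}\big(M\log\tfrac2\lambda\big)^{n_\tau-n_\sigma}
\end{equation}
for all $\sigma,\tau\in\sT$, $\psi\in\CB^{r_0}$ and $x,y\in\fK$ with $|x-y|\le\lambda\le1$. The implicit constants are deterministic and do not depend on $\eps$.
\end{theorem}

The next result concerns the usual prescription. We write $C_b^\infty$ for the functions that are bounded together with all their derivatives.

\begin{theorem}\label{thm:BPHZ}
Suppose that Assumption~\ref{ass:degree} holds and that $\xi_\ft=a_\ft\eta_\ft$, where the $a_\ft\in C_b^\infty$ are deterministic and $\eta$ is stationary and satisfies Assumption~\ref{ass:noise}. Then the conclusions of Theorem~\ref{thm:main} also hold for the BPHZ models of $\varrho^\eps*\xi$.
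\end{theorem}

Finally, we show that Theorem~\ref{thm:BPHZ} does not extend to all noises in Theorem~\ref{thm:main}, and that Assumption~\ref{ass:degree}(b) cannot be weakened. Call a tree \emph{bare} if it contains no factor $X_i$ and all its edges have $k=0$.

\begin{theorem}\label{thm:sharp}
Fix a mollifier $\varrho$.
\begin{enumerate}
\item[(i)] There is an instance of Theorem~\ref{thm:main}, with a convolution kernel and a centred Gaussian noise equivalent in law to white noise, whose BPHZ models $\hat Z^\eps$ are such that $\|\hat Z^\eps\|_{\kappa;\{0\}}$ is not tight as $\eps\to0$, for every small $\kappa$.
\item[(ii)] Let all $\theta_\ft$ be equal to $\theta\in(0,|\fs|]$. Let $\tau\in\sT$ be a bare proper product with $|\tau|\le-\theta$, and suppose that no smaller connected subtree of $\tau$ has these properties. Then there are convolution kernels, a centred Gaussian noise $\xi$ satisfying Assumption~\ref{ass:noise}, and a test function $\psi$ with the following property. For every choice of counterterms $c^\eps$, the variables $\Pi^\eps_0\tau(\psi)$ built from $\varrho^\eps*\xi$ are not tight as $\eps\to0$.
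\end{enumerate}
\end{theorem}

Suppose that $\sT$ consists of trees conforming to a normal rule without derivatives and contains all those of negative degree. If (b) fails, deleting the factors $X_i$ from an offending tree and passing to a minimal subtree gives a tree as in (ii). For such structures and a common exponent $\theta\le|\fs|$, condition (b) is therefore necessary and sufficient for Theorem~\ref{thm:main} to hold for all kernels and noises. Divergence of the variance at $-|\fs|/2$ is well known in stationary examples; see \cite{Hai24}.

\section{Estimates for Germs}\label{sec:germs}

This section gives versions in Morrey norms of the Schauder estimate and the reconstruction theorem of \cite{Hai14}, in the language of germs of \cite{CZ}. We fix $\vth\ge0$ and a norm $\sN$ on random variables which is a multiple of an $L^q$ norm, $q\ge1$. A random germ $F$ has \emph{order $a$ with respect to $(\sN,\vth)$} if, for some $r$,
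\[
[F]_\delta:=\Big\|x\mapsto\sup_{\psi\in\CB^r}\sN\big(F_x(\psi_x^\delta)\big)\Big\|_\vth\lesssim\delta^a .
\]
The function inside the Morrey norm is lower semicontinuous, so for $\vth=0$ this is a bound at every $x$. In both lemmas below, the constants in the conclusions are controlled by those in the hypotheses, independently of $\sN$.

\begin{lemma}\label{lem:schauder}
\begin{enumerate}
\item[(i)] Suppose that $F$ has order $a$, that $\ft\in\Lab_+$, and that $\bar a=a+|\ft|-|k|\notin\DD$. Then $x\mapsto(1-P_x^{\bar a})\partial^kK_\ft F_x$ has order $\bar a$.
\item[(ii)] Let $h$ be a random smooth function with derivatives of polynomial growth. Suppose that $\|\sN(\Delta_nh)\|_\vth\lesssim2^{-na}$ and that $\bar a=a-|k|\notin\DD$. Then $x\mapsto(1-P_x^{\bar a})\partial^kh$ has order $\bar a$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $G^n_x=\partial^kK_{\ft,n}F_x$ in case (i) and $G_x^n=\partial^k\Delta_nh$ in case (ii). The germ to be estimated is $\sum_n(1-P^{\bar a}_x)G^n_x$. We claim that for $r$ large and some $\beta>0$,
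\begin{align}
\Big\|x\mapsto\sup_{|z|\le2^{-n}}\sN\big(\partial^lG_x^n(x+z)\big)\Big\|_\vth&\lesssim2^{n(|l|-\bar a)},\label{e:G1}\\
[G^n]_\delta&\lesssim\delta^{\bar a}(2^n\delta)^{-\beta}\qquad\text{if }2^{-n}\le\delta.\label{e:G2}
\end{align}
In case (ii) these follow from \eqref{e:LP1} and \eqref{e:LP2}. In case (i), by \eqref{e:kernel}, $\partial^lG^n_x(x+z)$ is a bounded multiple of $2^{n(|l|+|k|-|\ft|)}$ times the pairing of $F_x$ with a test function centred at $x$ at scale $2^{1-n}$. This gives \eqref{e:G1}. Next, we have
\[
G_x^n(\psi_x^\delta)=\pm F_x(K_{\ft,n}^*\partial^k\psi_x^\delta),\qquad K_{\ft,n}^*f(y)=\int k_{\ft,n}(y+z,z)f(y+z)\,dz .
\]
The argument of $F_x$ is a bounded multiple of $2^{-n|\ft|}\delta^{-|k|}$ times a test function centred at $x$ at scale $2\delta$. This gives \eqref{e:G2} with $\beta=|\ft|$.

If $2^{-n}\le\delta$, the two bounds yield
\[
[(1-P^{\bar a})G^n]_\delta\lesssim\delta^{\bar a}\Big((2^n\delta)^{-\beta}+\sum_{|l|<\bar a}(2^n\delta)^{|l|-\bar a}\Big).
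\]
If $2^{-n}>\delta$, let $a_+$ be the smallest element of $\DD$ above $\bar a$. Expand $G^n_x$ around $x$ by the ordinary Taylor formula to an order exceeding $a_+$. Since $\bar a\notin\DD$, all terms left after subtracting $P_x^{\bar a}$, including the remainder, involve derivatives $\partial^l$ with $|l|\ge a_+$. Hence \eqref{e:G1} gives the bound $\delta^{\bar a}(2^n\delta)^{a_+-\bar a}$. In both regimes the sum over $n$ is geometric.
\end{proof}

For $\psi\in\CB^{r_0}$ and $2^{-n}\le\delta$, the moment conditions on $\rho$ and Taylor's formula give
\begin{equation}\label{e:cancel}
|\psi^\delta-\rho^{(n)}*\psi^\delta|\lesssim(2^n\delta)^{-r_0}\,\delta^{-|\fs|}\,\one_{B(0,2\delta)} .
\end{equation}

\begin{lemma}\label{lem:reconstruction}
Suppose that, uniformly over $|z|\le\delta$ and $n\ge0$ with $2^{-n}\le\delta$,
\begin{equation}\label{e:coherent}
\big\|x\mapsto\sN\big((F_{x+z}-F_x)(\varphi_x^{(n)})\big)\big\|_\vth\lesssim\delta^a(2^n\delta)^b .
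\end{equation}
\begin{enumerate}
\item[(i)] If $a>0$ and $F_x(x)=0$ for all $x$, then $F$ has order $a$.
\item[(ii)] If $a<0$, then $x\mapsto F_x-\CP F$ has order $a$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $N\ge0$ be minimal with $2^{-N}\le\delta$. For fixed $x$, the function $F_x-\CP_NF$ is $\CP_N$ applied to the germ $y\mapsto F_x-F_y$. Therefore
\begin{align*}
(F_x-\CP_NF)(\psi_x^\delta)={}&\int(F_x-F_{x+z})(\varphi_{x+z}^{(N)})\,\psi^\delta(z)\,dz\\
&+\sum_{n\ge N}\int(F_x-F_{x+z})(\varphi_{x+z}^{(n+1)})\,(\psi^\delta-\rho^{(n)}*\psi^\delta)(z)\,dz .
\end{align*}
By \eqref{e:cancel}, \eqref{e:coherent} and the translation invariance of $\|\cdot\|_\vth$, we obtain
\[
[F-\CP_NF]_\delta\lesssim\delta^a\sum_{n\ge N}(2^n\delta)^{b-r_0}\lesssim\delta^a .
\]
Next, \eqref{e:P} and \eqref{e:semigroup} show that
\[
e_n(y):=(\CP_nF-\CP_{n+1}F)(y)=\int\rho^{(n)}(z)\,(F_y-F_{y+z})(\varphi^{(n+1)}_{y+z})\,dz .
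\]
Hence $[e_n]_\delta\lesssim\|\sN(e_n)\|_\vth\lesssim2^{-na}$. In case (i) we have $\CP_nF\to0$, so that $\CP_NF=\sum_{n\ge N}e_n$. In case (ii) we have $\CP F-\CP_NF=\sum_{n<N}e_n$. In each case the sum contributes $O(\delta^a)$.
\end{proof}

We will also need to read off the coefficients of a polynomial from its action on test functions, as in the three-point argument of \cite{LOTT}. Choose smooth functions $\chi_l$ supported in $B(0,1)$ with $\int\chi_l(z)z^k\,dz=\delta_{k,l}$ for all $X^k,X^l\in\sT$. Then every polynomial $Q\in\CT$ satisfies
\begin{equation}\label{e:coefficient}
(Q)_{X^l}=\delta^{-|l|}\,\Pi_yQ\big((\chi_l)_y^\delta\big).
\end{equation}

\section{Fr\'echet Derivatives of Renormalised Models}\label{sec:derivative}

This section is deterministic. Fix a noise type $\ft$, a smooth function $h$ and $\vth\in(0,\theta_\ft)$. A dot denotes the derivative with respect to $\zeta_\ft$ in the direction $h$, with the counterterms held fixed.

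We define a linear map $\Lambda_x:\CT\to\CT$ which vanishes on polynomials and satisfies the Leibniz rule. On a planted tree $\pi=\CI\sigma$ it is given by $\Lambda_x\pi=\CI\Lambda_x\sigma+Q$, where $Q$ is the polynomial with
\[
\Pi_xQ=P_x^{|\pi|+\vth}\big(\dot\Pi_x\pi-\Pi_x\CI\Lambda_x\sigma\big).
\]
Each tree in $\Lambda_x\tau$ arises by replacing one branch of $\tau$ by a monomial. It has degree less than $|\tau|+\vth$, and it lies in $\sT$ because $\sT$ is closed. Set
\[
\tilde\Pi_x=\dot\Pi_x-\Pi_x\Lambda_x,\qquad H_{yx}=\dot\Gamma_{yx}+\Lambda_y\Gamma_{yx},\qquad\tilde\Gamma_{yx}=H_{yx}-\Gamma_{yx}\Lambda_x .
\]
The function $y\mapsto H_{yx}\tau$ plays the role of the pointed modelled distribution of \cite{HS} and of the map $\mathrm d\Gamma$ of \cite{LOTT,BN}. All these objects vanish on trees with no noise of type $\ft$. Differentiating $\Pi_x=\Pi_y\Gamma_{yx}$ gives
\begin{align}
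\dot\Pi_x&=\tilde\Pi_y\Gamma_{yx}+\Pi_yH_{yx},\label{e:dot}\\
\tilde\Pi_x&=\tilde\Pi_y\Gamma_{yx}+\Pi_y\tilde\Gamma_{yx}.\label{e:tilde}
\end{align}

\begin{lemma}\label{lem:derivative}
\begin{enumerate}
\item[(i)] Let $A$ be $H_{yx}$ or $\tilde\Gamma_{yx}$. Then
\[
A(\sigma_1\sigma_2)=A\sigma_1\,\Gamma_{yx}\sigma_2+\Gamma_{yx}\sigma_1\,A\sigma_2,
\]
and $A\CI\sigma-\CI A\sigma$ is a polynomial. Every tree in $A\tau$ has fewer edges and fewer noises than $\tau$.
\item[(ii)] For $\pi=\CI^\fl_k\sigma$ with $\fl\in\Lab_+$,
\[
\dot\Pi_x\pi=(1-P_x^{|\pi|})\partial^kK_\fl\dot\Pi_x\sigma,\qquad\tilde\Pi_x\pi=(1-P_x^{|\pi|+\vth})\partial^kK_\fl\tilde\Pi_x\sigma .
\]
For the noise $\pi=\CI_k^\ft\one$, the same holds with $h$ in place of $K_\fl\dot\Pi_x\sigma$ and $K_\fl\tilde\Pi_x\sigma$.
\item[(iii)] If $|\tau|+\vth>0$, then $\tilde\Pi_x\tau(x)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each of $\dot\Gamma_{yx}$, $\Lambda_y\Gamma_{yx}$ and $\Gamma_{yx}\Lambda_x$ has the first two properties in (i) and vanishes on polynomials. The last property follows from these by induction.

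The first identity in (ii) is the derivative of \eqref{e:planted}. For the second, all trees in $\CI\Lambda_x\sigma$ have degree less than $|\pi|+\vth$. So $\dot\Pi_x\pi-\Pi_x\CI\Lambda_x\sigma$ differs from $\partial^kK_\fl\tilde\Pi_x\sigma$ (from $\partial^kh$ for a noise) by a polynomial of degree less than $|\pi|+\vth$. Applying $1-P_x^{|\pi|+\vth}$ gives the claim.

For (iii), let $\tilde S=\dot S_{xx}-S_{xx}\Lambda_x$. Since $c$ is held fixed, $\tilde\Pi_x\tau(x)=c_x(\tilde S\tau)$. The map $\tilde S$ vanishes on polynomials, and \eqref{e:S} gives
\[
\tilde S(\sigma_1\sigma_2)=\tilde S\sigma_1\,S_{xx}\sigma_2+S_{xx}\sigma_1\,\tilde S\sigma_2,\qquad\tilde S\CI\sigma=\CI\tilde S\sigma+J_x\tilde\Pi_x\CI\sigma .
\]
By (ii), the last jet contains only monomials of degree at least $|\CI\sigma|+\vth$. We saw in Lemma~\ref{lem:algebra} that $S_{xx}$ does not lower degrees. By induction, $\tilde S\tau$ contains only trees of degree at least $|\tau|+\vth>0$, and $c_x$ vanishes on these.
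\end{proof}

\section{Uniform Bounds}\label{sec:bounds}

We call a noise $\zeta$ \emph{$L$-regular} if the following hold.
\begin{itemize}
\item It satisfies Assumption~\ref{ass:noise}, with $\|\E\zeta_\ft\|_{|\ft|,0}\le L$ and $\|h_\ft\|_{|\ft|,\theta_\ft}\le L$ for all $h\in\CD$ and all $\ft\in\Lab_-$.
\item It is smooth with derivatives of polynomial growth, its local $C^k$ norms have moments of all orders, and $\CD$ is bounded in every $C^k$.
\end{itemize}
The second condition is only used qualitatively. The goal of this section is the following estimate.

\begin{proposition}\label{prop:bounds}
Suppose that Assumption~\ref{ass:degree} holds, that $\zeta$ is $L$-regular, and that the counterterms are such that $\sup_y|u_\tau(y)|\le L$ for all $\tau\in\sT_-$. Then there is an $r$ such that
\begin{align}
\|\Pi_x\tau(\psi_x^\delta)\|_{L^p}&\lesssim p^{n_\tau}\delta^{|\tau|},\label{e:momPi}\\
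\|(\Gamma_{yx}\tau)_\sigma\|_{L^p}&\lesssim p^{n_\tau-n_\sigma}\delta^{|\tau|-|\sigma|},\label{e:momGamma}
\end{align}
uniformly over $\sigma,\tau\in\sT$, $p\ge1$, $\psi\in\CB^r$ and $x,y\in\R^d$ with $|x-y|\le\delta$. The constants depend on the noise, the counterterms and the kernels only through $L$ and finitely many of the $C_{j,l}$ in \eqref{e:kernel}.
\end{proposition}

We first record the standard $L^p$ form of the spectral gap inequality.

\begin{lemma}\label{lem:SGp}
Let $p\ge2$ be an even integer. Under Assumption~\ref{ass:noise}, every cylindrical polynomial satisfies
\begin{equation}\label{e:SGp}
\|F-\E F\|_{L^p}\le p\,\|\nabla F\|_{L^p} .
\end{equation}
For a regular noise, this extends to continuous polynomials $F$ on $C^k(\fK)^{\Lab_-}$, where $\fK$ is a cube.
\end{lemma}

\begin{proof}
Let $G=F-\E F$. By Cauchy--Schwarz and \eqref{e:SG},
\[
\E G^p=(\E G^{p/2})^2+\Var G^{p/2}\le\E G^{p-2}\,\E G^2+\tfrac{p^2}4\,\E\big[G^{p-2}|\nabla F|^2\big].
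\]
H\"older's inequality and \eqref{e:SG} for $F$ then give $\|G\|_{L^p}^2\le(1+p^2/4)\|\nabla F\|_{L^p}^2$.

For the extension, let $E_j$ denote multiplication by a cutoff equal to $1$ on $\fK$, followed by the $j$-th Fourier partial sum on a larger cube $\fK'$. As an operator from $C^{k'}(\fK')$ to $C^k(\fK)$ with $k'$ large, $E_j$ converges in norm to the restriction map. The polynomials $F\circ E_j$ are cylindrical. By regularity, $F\circ E_j\to F$ and $|\nabla(F\circ E_j)|\to|\nabla F|$ in every $L^p$.
\end{proof}

The main step in the induction is the bound on the gradient.

\begin{lemma}\label{lem:gradient}
Suppose that Assumption~\ref{ass:degree} holds and that $\zeta$ is $L$-regular. Let $\tau\in\sT_-$. Suppose that \eqref{e:momPi} and \eqref{e:momGamma} hold for all trees preceding $\tau$, and that \eqref{e:momGamma} holds for $\tau$. Then, for some $r$ and all sufficiently large $p$,
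\[
\|\nabla\Pi_x\tau(\psi_x^\delta)\|_{L^p}\lesssim p^{n_\tau-1}\delta^{|\tau|},\qquad\psi\in\CB^r .
\]
\end{lemma}

\begin{proof}
\emph{Step 1: duality.} Let $F=\Pi_x\tau(\psi_x^\delta)$, and assume that $\|\nabla F\|_{L^p}>0$. Since $\CD$ is separable for the local $C^k$ topologies, there is a $\CD$-valued random variable $h^0$ with countably many values such that $|dF(\zeta)h^0|\ge|\nabla F|/2$. Let $\Theta=(|\nabla F|/\|\nabla F\|_{L^p})^{p-1}$. Then $\|\Theta\|_{L^{p'}}=1$ for the conjugate exponent $p'$, and
\[
\|\nabla F\|_{L^p}=\E\,\Theta|\nabla F|\le2\sum_{\ft\in\Lab_-}\E|dF(\zeta)(\Theta h^0_\ft)| .
\]
We fix $\ft$ and use the notation of Section~\ref{sec:derivative} with the random direction $h=\Theta h^0_\ft$. It suffices to show that
\begin{equation}\label{e:goal}
\E|\dot\Pi_x\tau(\psi_x^\delta)|\lesssim p^{n_\tau-1}\delta^{|\tau|} .
\end{equation}

By Assumption~\ref{ass:degree}(b), we can choose $\vth\in(0,\theta_\ft)$ such that $|\sigma|+\vth>0$ for every proper product $\sigma\in\sT$ containing $\ft$, and $|\sigma|+\vth\notin\DD$ for every $\sigma\in\sT$. Take $p$ so large that $\vth p'\le\theta_\ft$. The function $f=2^{n|\ft|}|\Delta_nh^0_\ft|$ is bounded by a deterministic constant, and its average over a ball of radius $\lambda\le1$ is $\lesssim1\wedge(2^n\lambda)^{-\theta_\ft}$. On such a ball, Jensen's inequality gives
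\[
\fint\|\Theta f(y)\|_{L^{p'}}\,dy\le\Big(\E\,\Theta^{p'}\fint f^{p'}\Big)^{1/p'}\lesssim(2^n\lambda)^{-\vth} .
\]
We conclude that
\begin{equation}\label{e:h}
\big\|\,\|\Delta_nh\|_{L^{p'}}\big\|_0\lesssim2^{-n|\ft|},\qquad\big\|\,\|\Delta_nh\|_{L^{p'}}\big\|_\vth\lesssim2^{-n(|\ft|+\vth)} .
\end{equation}
These are the only bounds on $h$ that we use, so from now on $x$, $\psi$ and $\delta$ are free variables again.

\emph{Step 2: the inductive claim.} For $0\le m\le n_\tau$ define
\[
\sN_m=p^{-m}\|\cdot\|_{L^{n_\tau p/m}},\qquad\sN'_m=p^{-m}\|\cdot\|_{L^{q_m}},\qquad\frac1{q_m}=\frac1{p'}+\frac m{n_\tau p} .
\]
H\"older's inequality reads $\sN'_{m+j}(YY')\le\sN_j(Y)\,\sN'_m(Y')$. For the trees covered by our hypotheses,
\begin{equation}\label{e:known}
\sN_{n_\sigma}\big(\Pi_x\sigma(\psi_x^\delta)\big)\lesssim\delta^{|\sigma|},\qquad\sN_{n_\sigma-n_\vs}\big((\Gamma_{yx}\sigma)_\vs\big)\lesssim\delta^{|\sigma|-|\vs|}\quad\text{for }|x-y|\le\delta,
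\end{equation}
uniformly in $p$. When the index is $0$, this follows by letting $p\to\infty$ in \eqref{e:momPi} and \eqref{e:momGamma}.

We claim that for $\sigma\prec\tau$ and for $\sigma=\tau$ the following hold, uniformly in $p$.
\begin{enumerate}
\item[(A)] $\tilde\Pi\sigma$ has order $|\sigma|+\vth$ with respect to $(\sN'_{n_\sigma-1},\vth)$.
\item[(B)] $\big\|x\mapsto\sN'_{n_\sigma-n_\vs-1}\big((\tilde\Gamma_{x,x+z}\sigma)_\vs\big)\big\|_\vth\lesssim\delta^{|\sigma|+\vth-|\vs|}$ for $|z|\le\delta$.
\item[(C)] $\dot\Pi\sigma$ has order $|\sigma|$ with respect to $(\sN'_{n_\sigma-1},0)$.
\item[(D)] $\fint_{B(x,\delta)}\sN'_{n_\sigma-n_\vs-1}\big((H_{yx}\sigma)_\vs\big)\,dy\lesssim\delta^{|\sigma|-|\vs|}$.
\end{enumerate}
Only trees $\sigma$ containing $\ft$, and trees $\vs\prec\sigma$ with $n_\vs<n_\sigma$, need to be considered, since all other terms vanish. Each product estimated below has one differentiated factor and one factor covered by \eqref{e:known}, and their indices add up as H\"older's inequality requires. Statement (C) for $\tau$ implies \eqref{e:goal}. We prove the claim by induction along $\prec$.

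\emph{Step 3: planted trees.} Let $\sigma=\CI\sigma'$. Statements (A) and (C) follow from Lemmas~\ref{lem:derivative}(ii) and~\ref{lem:schauder}, using \eqref{e:h} if $\sigma$ is a noise and the induction hypothesis otherwise. By Lemma~\ref{lem:derivative}(i), the non-polynomial components in (B) and (D) are inherited from $\sigma'$.

By \eqref{e:tilde}, the polynomial part $Q$ of $\tilde\Gamma_{x,x+z}\sigma$ satisfies
\[
\Pi_xQ=\tilde\Pi_{x+z}\sigma-\tilde\Pi_x\Gamma_{x,x+z}\sigma-\Pi_x\CI\tilde\Gamma_{x,x+z}\sigma' .
\]
Test this against $(\chi_l)_x^\delta$. Each term on the right has Morrey norm $O(\delta^{|\sigma|+\vth})$. For the first this is (A) at scale $2\delta$, for the second it follows from (A) and \eqref{e:known}, and for the third from (B) for $\sigma'$ and \eqref{e:known}. Now \eqref{e:coefficient} gives (B).

Similarly, by \eqref{e:dot}, the polynomial part $Q$ of $H_{yx}\sigma$ satisfies
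\[
\Pi_yQ=\dot\Pi_x\sigma-\tilde\Pi_y\Gamma_{yx}\sigma-\Pi_y\CI H_{yx}\sigma' .
\]
Test this against $(\chi_l)^\delta_y$ and average the norms over $y\in B(x,\delta)$. By the definition of the Morrey norm, (A) for a tree $\vs$ implies
\begin{equation}\label{e:average}
\fint_{B(x,\delta)}\sup_{\psi\in\CB^r}\sN'_{n_\vs-1}\big(\tilde\Pi_y\vs(\psi_y^{2\delta})\big)\,dy\lesssim\delta^{|\vs|} .
\end{equation}
The three terms are therefore $O(\delta^{|\sigma|})$, by (C), by \eqref{e:average} and by (D) for $\sigma'$ respectively, together with \eqref{e:known}. This gives (D).

\emph{Step 4: other trees.} Write $\sigma=\sigma_1\sigma_2$ with $\sigma_1,\sigma_2\prec\sigma$. Then (B) and (D) follow from the product rule in Lemma~\ref{lem:derivative}(i) and \eqref{e:known}.

If $\sigma=X_i\sigma'$, then (A) follows from $\tilde\Pi_x\sigma=(\cdot-x)_i\,\tilde\Pi_x\sigma'$. If $\sigma$ is a proper product, then \eqref{e:tilde} gives
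\[
\tilde\Pi_{x+z}\sigma-\tilde\Pi_x\sigma=\sum_{\vs\prec\sigma}\Big((\Gamma_{x,x+z}\sigma)_\vs\,\tilde\Pi_x\vs+(\tilde\Gamma_{x,x+z}\sigma)_\vs\,\Pi_x\vs\Big).
\]
Tested against $\varphi_x^{(n)}$ with $|z|,2^{-n}\le\delta$, this has Morrey norm at most a constant times
\[
\delta^{|\sigma|+\vth}\sum_{\vs\prec\sigma}\big((2^n\delta)^{-|\vs|-\vth}+(2^n\delta)^{-|\vs|}\big)\lesssim\delta^{|\sigma|+\vth}(2^n\delta)^b .
\]
Since $|\sigma|+\vth>0$, Lemmas~\ref{lem:derivative}(iii) and~\ref{lem:reconstruction}(i) give (A).

Finally, apply \eqref{e:dot} to $\sigma$, test against $\psi_x^\delta$, and average the norms over $y\in B(x,\delta)$. The left side does not depend on $y$. The function $\psi_x^\delta$ is a bounded multiple of a test function centred at $y$ at scale $2\delta$. Hence \eqref{e:average}, (D) and \eqref{e:known} give (C).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:bounds}]
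We argue by induction along $\prec$. Monomials are trivial. The bound \eqref{e:momPi} says that $\Pi\tau$ has order $|\tau|$ with respect to $(p^{-n_\tau}\|\cdot\|_{L^p},0)$, uniformly in $p$. By Jensen's inequality it suffices to consider large even $p$.

Let $\tau=\CI\sigma$ be planted. Lemma~\ref{lem:SGp} applied to a linear functional gives
\begin{equation}\label{e:noise}
\|\Delta_n\zeta_\ft(x)\|_{L^p}\lesssim p\,2^{-n|\ft|} .
\end{equation}
So \eqref{e:momPi} follows from Lemma~\ref{lem:schauder} and Assumption~\ref{ass:degree}(a), both for noises and for kernel types. The non-polynomial components of $\Gamma_{yx}\tau$ are inherited from $\sigma$. The polynomial part $Q$ satisfies $\Pi_yQ=\Pi_x\tau-\Pi_y\CI\Gamma_{yx}\sigma$, so that \eqref{e:coefficient} and H\"older's inequality give \eqref{e:momGamma}.

If $\tau$ is not planted, \eqref{e:momGamma} follows from multiplicativity. If $\tau=X_i\sigma$, then \eqref{e:momPi} is immediate as well. It remains to prove \eqref{e:momPi} for a proper product. We have
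\[
\Pi_{x+z}\tau-\Pi_x\tau=\sum_{\sigma\prec\tau}(\Gamma_{x,x+z}\tau)_\sigma\,\Pi_x\sigma ,
\]
so the germ $\Pi\tau$ satisfies \eqref{e:coherent} with $a=|\tau|$ and $\vth=0$. By Assumption~\ref{ass:degree}(a), $|\tau|\ne0$. If $|\tau|>0$, we conclude by Lemmas~\ref{lem:algebra}(ii) and~\ref{lem:reconstruction}(i).

Suppose that $|\tau|<0$. The deterministic germ $\E\Pi\tau$ also satisfies \eqref{e:coherent}. Lemma~\ref{lem:reconstruction}(ii) and the definition \eqref{e:u} give
\begin{equation}\label{e:mean}
|(\E\Pi_x\tau-u_\tau)(\psi_x^\delta)|\lesssim\delta^{|\tau|} .
\end{equation}
Since $u_\tau$ is bounded and $|\tau|<0$, it follows that $|\E\Pi_x\tau(\psi_x^\delta)|\lesssim\delta^{|\tau|}$. The variable $\Pi_x\tau(\psi_x^\delta)$ is a continuous polynomial of $\zeta$ in some $C^k(\fK)^{\Lab_-}$. By Lemmas~\ref{lem:SGp} and~\ref{lem:gradient}, it differs from its mean by $O(p^{n_\tau}\delta^{|\tau|})$ in $L^p$.
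\end{proof}

\begin{remark}
By \eqref{e:mean}, the condition on the counterterms that is necessary and sufficient for \eqref{e:momPi} and \eqref{e:momGamma} is that each $u_\tau$ be bounded in $B^{|\tau|}_{\infty,\infty}$. For a Gaussian noise with $\CD$ its Cameron--Martin ball, \eqref{e:SGp} holds with a multiple of $\sqrt p$ in place of $p$. The same proof then halves the exponents of $p$ in Proposition~\ref{prop:bounds}, and hence those of $M\log\frac2\lambda$ in \eqref{e:pathwise}.
\end{remark}

\section{Convergence of the Centred Model}\label{sec:convergence}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $g\in C_c^\infty$, the noise $g*\xi$ satisfies \eqref{e:SG} with the set of directions $g*\CD$. It also satisfies the qualitative part of regularity, by \eqref{e:SGp} and Sobolev embedding. In particular $\varrho^\eps*\xi$ is $L$-regular with $L$ independent of $\eps$. Proposition~\ref{prop:bounds} and Lemma~\ref{lem:kolmogorov} give \eqref{e:pathwise} for $Z^\eps$.

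Choose $\kappa\in(0,1]$ so small that Assumption~\ref{ass:degree} and the inequality $b<r_0$ hold for all the degrees $|\cdot|_{\kappa'}$ with $0\le\kappa'\le2\kappa$. Then no degree crosses an element of $\DD$. The set $\sT_-$, the Taylor polynomials in \eqref{e:planted} and the centred models are therefore the same for all these degrees, and $\sT$ remains closed.

Let $\bar\varrho$ be a second mollifier and let $\bar\eps\le\eps$. For $t\in[0,1]$ set
\begin{equation}\label{e:path}
g_t=\varrho^\eps+t\,\eps^{-\kappa}(\bar\varrho^{\bar\eps}-\varrho^\eps).
\end{equation}
By \eqref{e:LP1} and the mean value theorem, for every $\theta\ge0$,
\[
\|(\bar\varrho^{\bar\eps}-\varrho^\eps)*\Delta_nh\|_\theta\lesssim(1\wedge2^n\eps)\|\Delta_nh\|_\theta\le(2^n\eps)^\kappa\|\Delta_nh\|_\theta .
\]
So convolution with $g_t$ is bounded from $\CN^{\alpha,\theta}$ to $\CN^{\alpha-\kappa,\theta}$, uniformly in $t$, $\eps$ and $\bar\eps$. Hence $g_t*\xi$ is $L$-regular for the degrees $|\cdot|_\kappa$, with a uniform $L$. Let $Z(t)$ be its centred model. Proposition~\ref{prop:bounds} and Lemma~\ref{lem:kolmogorov}, applied with these degrees, give
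\[
\sup_{t\in[0,1]}\big\|\,\|Z(t)\|_{2\kappa;\fK}\big\|_{L^p}\lesssim1 .
\]

The recursions defining $c$, $\Pi$ and $\Gamma$ consist of finitely many products and linear operations, among them $\E$ and $\CP$. Thus $Z(t)$ is a polynomial in $t$ of degree at most some $m\ge1$ depending only on $\sT$. If $\ell_j$ are the Lagrange polynomials for the nodes $j/m$, then
\[
Z(t)-Z(0)=\sum_{j=0}^m\big(\ell_j(t)-\ell_j(0)\big)Z(j/m),
\]
and so $\big\|\,\|Z(t)-Z(0)\|_{2\kappa;\fK}\big\|_{L^p}\lesssim t$. Now $Z(0)=Z^\eps$, and $Z(\eps^\kappa)$ is the centred model of $\bar\varrho^{\bar\eps}*\xi$. The models therefore form a Cauchy family. Since the space of admissible models is complete, they have a limit, which is independent of the mollifier and satisfies \eqref{e:convergence}.

By the Borel--Cantelli lemma, the convergence is almost sure along $\eps=2^{-j}$. The bounds \eqref{e:pathwise} pass to the limit with $M=\liminf_jM_j$, and Fatou's lemma bounds $\E e^M$.
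\end{proof}

\section{From the Centred Model to the BPHZ Model}\label{sec:BPHZ}

To apply Proposition~\ref{prop:bounds} to the BPHZ model we need to bound its functions $u_\tau$. We begin with an estimate in a weak norm.

\begin{lemma}\label{lem:PPi}
Under the hypotheses of Proposition~\ref{prop:bounds}, there is an $r$ such that, for every $p$ and every fixed ball, $\|\PPi\tau(\psi)\|_{L^p}\lesssim\|\psi\|_{C^r}$ for all $\tau\in\sT$ and all $\psi$ supported in that ball. The constants depend on the same quantities as in that proposition.
\end{lemma}

\begin{proof}
We prove this by induction, together with bounds on all moments of the coefficients of $G\tau$, where $G$ is as in Lemma~\ref{lem:algebra}(iii). For a noise, the estimate follows from \eqref{e:noise} and \eqref{e:LP2}. For $\tau=\CI_k^\ft\sigma$ with $\ft\in\Lab_+$, it follows from $\PPi\tau(\psi)=\pm\PPi\sigma(K_\ft^*\partial^k\psi)$. In both cases the polynomial part $Q$ of $G\tau$ satisfies $\Pi_0Q=\PPi\tau-\Pi_0\CI G\sigma$, and is controlled by \eqref{e:coefficient} with $\delta=1$. For the remaining trees, we bound $G\tau$ by multiplicativity and then use $\PPi\tau=\Pi_0G\tau$.
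\end{proof}

We improve this to a bound in $C_b^\infty$ by trading translations in space for translations of the coefficients. The dependence of a model on its kernels is also what drives the freezing argument of \cite{BSS}. Here it is controlled by polynomiality.

\begin{proof}[Proof of Theorem~\ref{thm:BPHZ}]
The integration by parts behind \eqref{e:LP2} gives
\[
\|\Delta_n(a\Delta_jh)\|_\theta\lesssim\|a\|_{C^r}\,2^{-r|n-j|}\,\|\Delta_jh\|_\theta
\]
for every $r$. So multiplication by $a$ is bounded on $\CN^{\alpha,\theta}$, with norm controlled by some $\|a\|_{C^r}$. Let $g$ be either $\varrho^\eps$, used with the degrees $|\cdot|$, or the function $g_t$ from \eqref{e:path}, used with the degrees $|\cdot|_\kappa$. Then $\zeta=g*(a\eta)$ is $L$-regular, with $L$ depending on $a$ only through such a norm and not on $\eps$, $\bar\eps$ or $t$.

We claim that the functions $u_\tau$ of the BPHZ model of $\zeta$ are bounded in $C_b^\infty$, uniformly in $\eps$, $\bar\eps$ and $t$. Given this claim, Proposition~\ref{prop:bounds} applies to the BPHZ models. These are also polynomials in $t$, so the proof in Section~\ref{sec:convergence} goes through unchanged.

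Fix $\tau\in\sT_-$ and assume the claim for the preceding trees. Consider the vector space of \emph{data} $\mathbf d=(a,K,(u_\sigma)_{\sigma\prec\tau})$, consisting of amplitudes $a_\ft\in C_b^\infty$, kernels as in Section~\ref{sec:setting}, and functions $u_\sigma\in C_b^\infty$ for $\sigma\in\sT_-$ with $\sigma\prec\tau$. To $\mathbf d$ we associate the model with noise $g*(a\eta)$ and kernels $K$ whose functions \eqref{e:u} are the given ones for $\sigma\prec\tau$ and vanish for all other trees. Let $V(\mathbf d)=\E\PPi\tau$ for this model.

The map $V$ is a polynomial of bounded degree. By Lemma~\ref{lem:PPi}, there is a norm $\|\mathbf d\|$, made of a $C^r$ norm of $a$, finitely many of the constants $C_{j,l}$ and the supremum norms of the $u_\sigma$, such that
\[
|V(\mathbf d)(\psi)|\lesssim1\qquad\text{for }\|\mathbf d\|\le1,\ \psi\in\CB^r .
\]
By polarisation, $V(\cdot)(\psi)$ is a finite sum of multilinear forms which are bounded in this norm, uniformly in $\psi$ and $g$.

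Now let $\mathbf d$ consist of the given amplitudes and kernels and of the functions $u_\sigma$ of the BPHZ model, and let $v=V(\mathbf d)$. The associated model has the BPHZ counterterms on all $\sigma\prec\tau$. Let $\mathbf d^x$ be obtained by translating $a$, the $u_\sigma$ and the first argument of each $k_{\ft,n}$ by $x$. By stationarity of $\eta$ and Lemma~\ref{lem:algebra}(iii),
\[
V(\mathbf d^x)(y)=\E\PPi^x\tau(x+y)=\E\PPi\,\mathsf s_x\tau(x+y)=v(x+y),
\]
where $\PPi$ refers to the data $\mathbf d$. The last equality holds because $\mathsf s_x\tau-\tau$ is a combination of trees in $\sT_-$ that precede $\tau$.

By \eqref{e:kernel} and the induction hypothesis, $x\mapsto\mathbf d^x$ is smooth for the norm $\|\cdot\|$, with bounded derivatives. Differentiating in $x$, we find that $|(\partial^kv)(\psi(\cdot-x))|\lesssim_k1$ for all $k$, $x$ and $\psi\in\CB^r$. As $r$ does not depend on $k$, it follows that $v$ is bounded in $C_b^\infty$. Finally, subtracting $v$ from $c(\tau)$ produces the BPHZ counterterm and changes $u_\tau$ from $0$ to $-v$. This proves the claim.
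\end{proof}

\begin{remark}
Let us check that Theorem~\ref{thm:BPHZ} contains \cite[Theorem~2.33]{HS}. Take for $\sT$ the closure of the basis used there and set $\theta_\ft=|\fs|/2$. Assumption~2.31 of \cite{HS} implies our Assumption~\ref{ass:degree}. Example~\ref{ex:noises} and \cite[Lemma~2.23]{HS} give Assumption~\ref{ass:noise}. The inequalities in \cite{HS} are strict, so we may raise the degrees of the noises by $2\kappa$, and \eqref{e:convergence} is then convergence in the topology used there.

It remains to identify the models. With $a=1$ and convolution kernels, our BPHZ counterterms are constant, by uniqueness and Lemma~\ref{lem:algebra}(iii). The identity $\E\PPi\tau(0)=0$ holds on $\sT_-$ by definition, on trees $X_i\sigma$ trivially, and on noises because they are centred. It holds on the other planted trees $\CI\sigma$ because $\E\PPi\sigma(y)=\E\PPi\,\mathsf s_{-y}\sigma(0)$ is a polynomial, which the kernel annihilates. These conditions characterise the BPHZ renormalisation of \cite[Theorem~6.18]{BHZ}.
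\end{remark}

\section{Counterexamples}\label{sec:sharp}

\subsection{Failure of the Usual Prescription}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(i)]
Take $\fs=(2,1)$ and let $K$ be the usual truncation of the heat kernel. It has degree $2$ and satisfies $|K(z)|\lesssim|z|^{-1}$, so that $K\in L^2$. Take one noise $\Xi$ of degree $-\frac32-\frac1{100}$ with $\theta=\frac32$, and let $\sT$ be the closure of $\tau=\Xi\,\CI\Xi$. Then Assumption~\ref{ass:degree} holds.

Let $h\in L^2$ be compactly supported and equal to $|y|^{-5/4}$ near the origin. After modifying $h$ away from the origin, we may assume that $(K*h)(0)\ne0$. Set $\xi=W+\gamma h$, where $W$ is white noise and $\gamma$ is an independent standard Gaussian variable. The law of $\xi$ is equivalent to that of $W$, and its Cameron--Martin norm is equivalent to the $L^2$ norm. So Assumption~\ref{ass:noise} holds.

Write $\zeta=\varrho^\eps*\xi$. The BPHZ counterterm is $c_y(\tau)=-\E[\zeta(y)(K*\zeta)(y)]$, so that $\E\hat\Pi_0^\eps\tau(y)=-\E[\zeta(y)(K*\zeta)(0)]$. For a non-zero even $\psi\in\CB^{r_0}$ with $\psi\ge0$, we obtain
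\[
\lim_{\eps\to0}\E\hat\Pi^\eps_0\tau(\psi^\lambda)=-K(\psi^\lambda)-h(\psi^\lambda)\,(K*h)(0).
\]
The first term is $O(\lambda^{-1})$. For small $\lambda$, the second is a non-zero multiple of $\lambda^{-5/4}$. Since $|\tau|_\kappa>-5/4$ for small $\kappa$, the variables $\lambda^{-|\tau|_\kappa}\hat\Pi_0^\eps\tau(\psi^\lambda)$ have unbounded means. They are Gaussian polynomials of degree at most two, and a tight family of such polynomials is bounded in $L^2$. Hence they are not tight, and neither is $\|\hat Z^\eps\|_{\kappa;\{0\}}$, which dominates them.
\end{proof}

\subsection{Sharpness of the Threshold}

The noise in this example is a single Gaussian variable times a lacunary sum of bumps. Each scale in the sum makes a fixed contribution to the top Wiener chaos of the model, on which deterministic counterterms have no effect.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(ii)]
For convolution kernels $K$ and functions $h$, let $Q_\sigma(K,h)$ be the canonical lift of a bare tree $\sigma$ without recentring. It is multiplicative, equals $h_\ft$ on a noise, and satisfies $Q_{\CI^\ft\sigma}=K_\ft*Q_\sigma$. Below, $C$ depends only on $\tau$ and the degrees, and $m$ is an integer that is large in terms of $C$ and $\sT$.

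\emph{Step 1: a bump function.} We construct $\chi\in C_c^\infty(B(0,1))$ with vanishing moments up to order $m$ such that $I=\int Q_\tau(\chi,\chi)>0$, where all kernels and all noises are taken equal to $\chi$.

Start from a non-zero $\chi_0\ge0$ in $C_c^\infty$. Let $\chi=\chi_0-\tilde\rho^{R}*\chi_0$, where $\tilde\rho$ is a mollifier whose moments of orders $1$ to $m$ vanish. As $R\to\infty$, $\chi$ stays bounded in $L^1$ and tends to $\chi_0$ in $L^2\cap L^\infty$. By induction and Young's inequality, each $Q_\sigma(\chi,\chi)$ stays bounded in $L^1$ and tends to $Q_\sigma(\chi_0,\chi_0)$ in $L^2\cap L^\infty$. For the proper product $\tau$, the convergence therefore holds in $L^1$. We may take $\chi_0(0)>0$, so that the limit has positive integral. It now suffices to take $R$ large and to rescale $\chi$.

\emph{Step 2: one scale.} Fix $x_0$ with $|x_0|=1/2$. For small dyadic $\delta$ let $\ell=\delta^{1-\theta/|\fs|}$, and let $Y_\delta$ be the set of points of $x_0+\ell^\fs\mathbb Z^d$ in $B(x_0,1/8)$. Then $\#Y_\delta\asymp\delta^{\theta-|\fs|}$ and $\ell/\delta\to\infty$. Define
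\[
K^\delta_\ft=\delta^{|\ft|}\chi^\delta\quad(\ft\in\Lab_+),\qquad h^\delta_\ft=\delta^{|\ft|+|\fs|}\sum_{z\in Y_\delta}\chi_z^\delta\quad(\ft\in\Lab_-).
\]
Considering separately radii below $\delta$, between $\delta$ and $\ell$, and above $\ell$, we find that $\|\sum_{z\in Y_\delta}\one_{B(z,\delta)}\|_\theta\lesssim\delta^\theta$. We use the smoothness of $\chi$ when $2^n\delta\ge1$, and write $\chi$ as a sum of $m$-th derivatives otherwise. This gives
\begin{equation}\label{e:block}
2^{n(|\ft|+\theta)}\|\Delta_nh_\ft^\delta\|_\theta\lesssim2^n\delta\wedge(2^n\delta)^{-1} .
\end{equation}
For small $\delta$, different bumps do not interact. By scaling and since $|\tau|\le-\theta$,
\[
\int Q_\tau(K^\delta,h^\delta)=\#Y_\delta\,\delta^{|\tau|+|\fs|}I\ge2c_0
\]
for some $c_0>0$ independent of $\delta$.

\emph{Step 3: adding a scale.} We claim that for any fixed $K',h'$ with components in $C_c^\infty$,
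\begin{equation}\label{e:twoscale}
\liminf_{\delta\to0}\int Q_\tau(K'+K^\delta,h'+h^\delta)\ge\int Q_\tau(K',h')+2c_0 .
\end{equation}
Expand by multilinearity, colouring each edge \emph{slow} ($K'$ or $h'$) or \emph{fast} ($K^\delta$ or $h^\delta$). Let $\sigma$ be $\tau$ or the tree above one of its kernel edges. We show by induction that every colouring of $\sigma$ with a fast edge, other than the entirely fast colouring of $\tau$, contributes a function that tends to $0$ as a distribution. All supports stay bounded, so this implies \eqref{e:twoscale}.

Let $\vs$ be the connected cluster of fast edges containing the root of $\sigma$. Each slow edge attached to $\vs$ multiplies the integrand at its node by a smooth weight. By the induction hypothesis, this weight is either independent of $\delta$ or tends to $0$ in $C^\infty$. There are four cases.
\begin{itemize}
\item If $\vs$ has no edges, one of the weights tends to $0$.
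\item If a kernel edge of $\vs$ ends in a leaf of $\vs$, then $K^\delta$ acts on a smooth weight. By the moment conditions, the contribution is uniformly $O(\delta^{m-C})$.
\item If $\vs$ is planted, the moment conditions at its root edge show that the contribution is $O(\delta^{m-C})$ against any test function.
\item Otherwise $\vs$ is a proper product and a connected subtree of $\tau$ other than $\tau$. By minimality, $|\vs|+\theta>0$. The contribution is $O(\delta^{|\vs|})$ and is supported on a set of measure $O(\delta^\theta)$, so it tends to $0$ in $L^1$.
\end{itemize}

\emph{Step 4: conclusion.} We choose $\delta_1,\eps_1,\delta_2,\eps_2,\dots$ successively, decreasing to $0$, and set $K=\sum_jK^{\delta_j}$ and $h=\sum_jh^{\delta_j}$. By \eqref{e:twoscale}, we can arrange that $\int Q_\tau$ is at least $c_0J$ for the $J$-th partial sums. We choose $\eps_J$ so that mollifying the partial sum of $h$ at scale $\eps_J$ changes this by at most $1$. As $\delta\to0$, we have $K^\delta\to0$ in $L^1$ and $\varrho^{\eps_J}*h^\delta\to0$ uniformly. So each $\delta_j$ can be taken small enough to change the $J$-th integral by at most $2^{-j}$, for all $J<j$. Then
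\begin{equation}\label{e:diverge}
\int Q_\tau(K,\varrho^{\eps_J}*h)\ge c_0J-2 .
\end{equation}

The kernels $K$ satisfy the conditions of Section~\ref{sec:setting}, and $h\in\CN$ by \eqref{e:block}. Thus $\xi=\gamma h$, with $\gamma$ a standard Gaussian variable, satisfies Assumption~\ref{ass:noise} with $\CD=\{h\}$. If $\delta_1$ is small, the lifts $Q_\pi(K,\varrho^{\eps_J}*h)$ of all branches $\pi$ of $\tau$ are supported in $B(x_0,1/4)$, so their Taylor polynomials at $0$ vanish. Let $\psi$ equal $1$ on this ball.

For any counterterms, $\Pi_0^{\eps_J}\tau(\psi)$ is a polynomial in $\gamma$ of degree at most $n_\tau$. Each counterterm takes the place of at least two noises, so the coefficient of $\gamma^{n_\tau}$ is the integral in \eqref{e:diverge}. A tight family of polynomials in $\gamma$ of bounded degree has bounded coefficients, and the result follows.
\end{proof}

\appendix
\section{A Kolmogorov Criterion for Models}

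We need a version of the usual chaining argument which does not use stationarity and which keeps track of the logarithms.

\begin{lemma}\label{lem:kolmogorov}
Let $(\Pi,\Gamma)$ be built from a smooth random noise as in Section~\ref{sec:setting}, and suppose that \eqref{e:momPi} and \eqref{e:momGamma} hold for some $r$. Then \eqref{e:pathwise} holds on every compact set, with constants that depend on the model only through those in the hypotheses.
\end{lemma}

\begin{proof}
Let $D_n$ be a maximal $2^{-n}$-separated subset of a ball containing the $3$-neighbourhood of $\fK$. At level $n$, consider the $O(2^{n|\fs|})$ random variables
\begin{align*}
Y&=2^{n(|\tau|-|\sigma|)}|(\Gamma_{zz'}\tau)_\sigma|, &&z,z'\in D_n\cup D_{n+1},\ |z-z'|\le3\cdot2^{-n},\\
Y&=2^{n|\tau|}\sup_{|y-z|\le2^{-n}}|\Pi_z\tau(\varphi_y^{(n)})|, &&z\in D_n .
\end{align*}
They satisfy $\|Y\|_{L^p}\lesssim p^m$, with $m=n_\tau-n_\sigma$ in the first line and $m=n_\tau$ in the second. For the second line we use Sobolev embedding in the rescaled variable $y$. If $m=0$, then $Y$ is bounded by a deterministic constant. If $m\ge1$, Markov's inequality with $p=s$ gives $\mathbb P(Y>(Cs)^m)\le e^{-s}$ for $s\ge1$. Since $\sum_n2^{n|\fs|}e^{-s(n+1)}\lesssim e^{-s}$ for large $s$, a union bound produces $M\ge1$ with $\E e^M\lesssim1$ and $Y\lesssim(M(n+1))^m$ for all these variables at all levels.

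Let $|x-y|\le2^{-n}$, and let $x_j,y_j\in D_j$ be nearest to $x$ and $y$. By continuity,
\[
\Gamma_{yx}=\lim_{J\to\infty}\Gamma_{y_Jy_{J-1}}\cdots\Gamma_{y_{n+1}y_n}\Gamma_{y_nx_n}\Gamma_{x_nx_{n+1}}\cdots\Gamma_{x_{J-1}x_J} .
\]
Write each factor as the identity plus a matrix that strictly lowers the degree, and let $A$ be the sum of the entrywise absolute values of these matrices. Summing over the levels $j\ge n$ gives
\[
(A\tau)_\sigma\lesssim2^{-n(|\tau|-|\sigma|)}(M(n+1))^{n_\tau-n_\sigma} .
\]
Bounds of this form are stable under matrix products. The matrix $A$ is nilpotent, and $\Gamma_{yx}$ is dominated entrywise by $\sum_{i\ge0}A^i$. This proves the bound on $\Gamma$. By the composition rule it extends to $|x-y|\le3\lambda$.

Now let $2^{-n}\le\lambda$ and $|x-y|\le2\lambda$. Writing $\Pi_x=\Pi_{y_n}\Gamma_{y_nx}$, we obtain
\[
|\Pi_x\tau(\varphi_y^{(n)})|\lesssim\lambda^{|\tau|}(2^n\lambda)^b(M(n+1))^{n_\tau} .
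\]
Let $N$ be minimal with $2^{-N}\le\lambda$. By \eqref{e:semigroup},
\[
\psi_x^\lambda=\varphi^{(N)}*\psi_x^\lambda+\sum_{n\ge N}\varphi^{(n+1)}*\big(\psi_x^\lambda-\rho^{(n)}*\psi_x^\lambda\big).
\]
Together with \eqref{e:cancel}, this gives, for all $\psi\in\CB^{r_0}$,
\[
|\Pi_x\tau(\psi_x^\lambda)|\lesssim\lambda^{|\tau|}\sum_{n\ge N}(2^n\lambda)^{b-r_0}(M(n+1))^{n_\tau}\lesssim\lambda^{|\tau|}(M(N+1))^{n_\tau}.\qedhere
\]
\end{proof}

\end{document}
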